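\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}

\title[Stability of derivations on K\"othe spaces]{An elementary proof of the stability of\\
the differential process for K\"othe spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46B70, 46E30}

\begin{document}

\begin{abstract}
Castillo, Corr\^ea, Ferenczi and Gonz\'alez proved that if at most three K\"othe spaces are placed on arcs of the circle, and the derivation produced by complex interpolation is trivial (or bounded) at one point of the disc, then it is so at every point; and that this is false for four spaces. We give a short self-contained proof. Kalton's theory of indicator functions is replaced by the repeated truncation of a function to the set where its derivation is large. No superreflexivity or separability is needed.
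\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Complex interpolation \cite{Coifman1982} turns a family of Banach spaces given on the unit circle $\T$ into a family $(X_z)$ indexed by the unit disc $\D$. Rochberg and Weiss \cite{RW} showed that this construction can be differentiated. The outcome is a homogeneous map $\Omega_z$ on each $X_z$, the derivation, which describes a twisted sum of $X_z$ with itself. The twisted sum splits exactly when $\Omega_z$ is \emph{trivial}, that is, a bounded perturbation of a linear map. The process $z\mapsto\Omega_z$ has \emph{global stability} if triviality at one point forces triviality at all points, and \emph{local stability} if it forces triviality nearby. \emph{Bounded stability} is defined in the same way, with ``bounded'' in place of ``trivial''.

For pairs of K\"othe spaces, global bounded stability is due to Kalton \cite{kaltdiff}. Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite[Section 4]{ccfg} settled the case of K\"othe spaces $X^1,\dots,X^n$ placed on $n$ arcs that partition $\T$. Their main result, which we reprove here, has three parts.
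\begin{itemize}
\item[i)] If $n\le 3$ and one $\Omega_{z_0}$ is trivial, then up to equivalence of norms the $X^j$ are weighted versions of $X_{z_0}$, and every $\Omega_z$ is trivial. If $\Omega_{z_0}$ is bounded, then no weights are needed and every $\Omega_z$ is bounded (Theorem \ref{main}).
\item[ii)] If $n\le3$, then $X_{z_0}$ and $\Omega_{z_0}$, the latter given up to a bounded map, determine the $X^j$ up to equivalence of norms (Theorem \ref{unique}).
\item[iii)] If $n\ge4$, then even local stability and local bounded stability can fail (Theorem \ref{four}).
\end{itemize}
We obtain slightly more: superreflexivity, which is assumed in \cite{ccfg} for pairs, is dropped, and iii) is proved for every choice of the arcs and of $z_0$. The separate results of \cite{ccfg} on general Banach spaces are not our subject.\medskip

In \cite{ccfg}, part i) is deduced from ii), and ii) rests on Kalton's theory. The derivation is lifted to $L_1$ through Lozanovskii's factorization \cite[Theorem 5.1]{kaltmem} and integrated on a suitable semi-ideal. The result is expressed in terms of the indicator functions of the spaces \cite[Theorem 4.7, Proposition 7.4]{kaltdiff}, and the spaces are recovered from their indicators \cite[Proposition 4.5]{kaltdiff}. To reach i) one also averages over the group of unimodular functions, as in \cite{cfg}, and identifies the average by order continuity and duality. Castillo and Morales \cite{butterfly} later simplified the computation of the lifted derivation, but we know of no earlier proof of i) or ii) that does without indicators.\medskip

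Our proof stays inside $X_{z_0}$ and reaches i) directly. Suppose that $\|\Omega x\|\le C\|x\|$ for all $x$. The part of $x$ on which $|\Omega x|>2C|x|$ has norm at most $\|x\|/2$. On the remaining part the Calder\'on factors of $x$ are pointwise comparable to $|x|$, so that part belongs to every $X^j$. Repeating the cut and summing a geometric series gives $X_{z_0}\subset X^j$, and the interpolation inequality gives the reverse inclusion. The argument is unchanged if a multiplication operator is subtracted from $\Omega$, and it only needs the estimate on simple functions. For this reason finite averages over signs, and one passage to the limit, suffice to treat trivial derivations. The number three enters only because a line meets a circle at most twice.\medskip

This use of truncation (Lemma \ref{cut}) is the new step. The other ingredients are known, and we prove them so that nothing is assumed beyond standard measure theory and scalar function theory. They are a compactness principle of Bukhvalov and Lozanovskii \cite{BL}, the factorization of $X_z$ \cite{calderon,Hernandez,kaltdiff}, a finite form of the averaging in \cite{cfg,ccfg} and, for ii) only, R\aa dstr\"om's cancellation argument \cite{radstrom}.

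\section{Preliminary results}

Let $(S,\mu)$ be a $\sigma$-finite measure space, and let $L_0$ be the space of complex measurable functions, with convergence in measure on sets of finite measure. As in \cite{kaltdiff,ccfg}, a \emph{K\"othe space} is a space $X=\{x\in L_0:\|x\|_X<\infty\}$ given by a lattice norm whose unit ball $B_X$ is closed in $L_0$, and which satisfies
\begin{equation}\label{hk}
\int h|x|\,d\mu\le\|x\|_X\le\|x/\rho\|_\infty\qquad(x\in L_0)
\end{equation}
for some strictly positive $h,\rho\in L_0$. Any finite number of K\"othe spaces admit common $h$ and $\rho$. The closedness of $B_X$ is the \emph{Fatou property}: $\|x\|_X\le\liminf\|x_m\|_X$ if $x_m\to x$ a.e. In particular $\|x_m\|_X\uparrow\|x\|_X$ when $|x_m|\uparrow|x|$, and the triangle inequality holds for series.

A \emph{weight} is a strictly positive $w\in L_0$, and $X(w)$ is the K\"othe space with norm $\|wx\|_X$. We write $X\approx Y$ when $X=Y$ with equivalent norms. A map $R:X\to L_0$ is \emph{bounded} if $\|Rx\|_X\le C\|x\|_X$ for some $C$ and all $x\in X$. It is \emph{trivial} if $R-L$ is bounded for some linear $L:X\to L_0$.

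The next principle comes from \cite{BL}. The proof by strict convexity is the usual one; compare \cite[Theorem 3.1]{zit}.

\begin{lemma}\label{compact}
Let $\mathcal K$ be a downward directed family of nonempty closed convex subsets of $(L_0)^d$, all contained in $\{f:\int h|f|\,d\mu\le M\}$. Then $\bigcap\mathcal K\ne\emptyset$.
\end{lemma}
\begin{proof}
After a change of density, $h=1$ and $\mu$ is a probability. Put
$$
\phi(v)=\sqrt{1+|v|^2},\qquad J(f)=\int\phi(f)\,d\mu,\qquad c=\sup_{K\in\mathcal K}\inf_KJ\le 1+M.
$$
The sets $K^\delta=\{f\in K:J(f)\le c+\delta\}$, with $K\in\mathcal K$ and $\delta>0$, are nonempty, downward directed, and closed by Fatou's lemma. Since $(L_0)^d$ is a complete metric space, it suffices to show that they can have arbitrarily small diameter.

Given $\e>0$, strict convexity provides $\eta>0$ such that $\phi(v)+\phi(v')-2\phi(\frac{v+v'}2)\ge\eta$ whenever $|v|,|v'|\le M/\e$ and $|v-v'|\ge\e$. Take $\delta=\e\eta$ and $K$ with $\inf_KJ\ge c-\delta$. If $f,f'\in K^\delta$ then $J(f)+J(f')-2J(\frac{f+f'}2)\le4\delta$. Chebyshev's inequality now gives $\mu\{|f-f'|\ge\e\}\le2\e+4\delta/\eta=6\e$.
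\end{proof}

\section{Analytic families of K\"othe spaces}

Fix a partition of $\T$ into arcs $A_1,\dots,A_n$ of positive length, and K\"othe spaces $X^1,\dots,X^n$ on $S$. We use the interpolation method of \cite{kaltdiff}, in the form adopted in \cite{ccfg}. Let $\mathscr F$ be the space of measurable functions $F$ on $\D\times S$ such that $F(\cdot,s)$ is in the Smirnov class $N^+$ for a.e.\ $s$, and whose radial limits satisfy
$$
\|F\|=\max_j\ \operatorname*{ess\,sup}_{\omega\in A_j}\|F(\omega)\|_{X^j}<\infty .
$$
For $z\in\D$ let $\|x\|_z=\inf\{\|F\|:F\in\mathscr F,\ F(z)=x\}$, and let $X_z$ be the space on which this is finite. The \emph{derivation} is $\Omega_zx=F_x'(z)$, where $x\mapsto F_x\in\mathscr F$ is any homogeneous selection with $F_x(z)=x$ and $\|F_x\|\le C\|x\|_z$.

If $F(z)=0$, then $F(\zeta)(1-\bar z\zeta)/(\zeta-z)$ defines an element of $\mathscr F$ of the same norm, so $\|F'(z)\|_z\le\|F\|/(1-|z|^2)$. Hence a change of selection changes $\Omega_z$ by a bounded map, and we may use whichever selection is convenient.

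\subsection{Factorization and derivations}
Let $\sigma$ be normalized length on $\T$ and $\sigma_z$ the harmonic measure at $z$. Put
$$
\psi_j(\zeta)=\int_{A_j}\frac{\omega+\zeta}{\omega-\zeta}\,d\sigma(\omega),\qquad
\alpha_j=\alpha_j(z)=\operatorname{Re}\psi_j(z)=\sigma_z(A_j)>0 .
$$
Note that $\sum\psi_j=1$. We shall work with the hyperplane $H_z$ and the real-linear map $T_z:H_z\to\C$ given by
$$
H_z=\Big\{t\in\R^n:\sum_j\alpha_jt_j=0\Big\},\qquad T_zt=\sum_j\psi_j'(z)\,t_j .
$$
For $x\in L_0$ and a measurable $t:S\to H_z$ let
$$
F_{x,t}(\zeta)=x\exp\sum_jt_j\big(\psi_j(\zeta)-\psi_j(z)\big).
$$
At each point of $S$ this is a bounded analytic function of $\zeta$, whose boundary values have modulus $|x|e^{t_j}$ on $A_j$. Thus
\begin{equation}\label{Fxt}
F_{x,t}(z)=x,\qquad F_{x,t}'(z)=x\,T_zt,\qquad\|F_{x,t}\|=\max_j\|xe^{t_j}\|_{X^j}.
\end{equation}

These functions suffice to compute the norm. This is the factorization theorem of \cite{Hernandez} and \cite[Theorem 3.3]{kaltdiff}; the use of Jensen's inequality below follows \cite{ccfg}.

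\begin{prop}\label{factor}
$X_z$ is a K\"othe space, with the same $h$ and $\rho$ as the $X^j$, and
\begin{equation}\label{norm}
\|x\|_z=\inf\Big\{\max_j\|a_j\|_{X^j}:a_j\ge0,\ |x|\le\prod_ja_j^{\alpha_j}\Big\}
=\inf_{t:S\to H_z}\max_j\|xe^{t_j}\|_{X^j}.
\end{equation}
\end{prop}
\begin{proof}
Call the two infima $N_1$ and $N_2$. By (\ref{Fxt}), $\|x\|_z\le N_2$. If $|x|\le a=\prod a_j^{\alpha_j}$, put $t_j=\log(a_j/a)$ on the support of $x$ and $t_j=0$ elsewhere. Then $t$ takes values in $H_z$ and $|x|e^{t_j}\le a_j$, so $N_2\le N_1$.

Next let $F\in\mathscr F$ with $F(z)=x$, and put $a_j=\alpha_j^{-1}\int_{A_j}|F(\omega)|\,d\sigma_z(\omega)$. A ball of $X^j$ is closed and convex in $L_1(h\,d\mu)$, so it contains the averages of its elements, by the Hahn--Banach and Fubini theorems. Hence $\|a_j\|_{X^j}\le\|F\|$. The basic inequality for $N^+$ \cite[Chapter 2]{duren}, followed by Jensen's inequality on each arc, gives
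$$
\log|x|\le\int_\T\log|F(\omega)|\,d\sigma_z(\omega)\le\sum_j\alpha_j\log a_j .
$$
So $N_1\le\|x\|_z$, and (\ref{norm}) is proved.

It follows that $\|\cdot\|_z$ is a lattice norm satisfying (\ref{hk}): use $\prod a_j^{\alpha_j}\le\sum\alpha_ja_j$ for the lower bound and $t=0$ for the upper one. Finally, let $x_m\to x$ a.e.\ with $\|x_m\|_z\le1$, and let $r>1$. The sets
$$
K_m=\Big\{(a_j):a_j\ge0,\ \|a_j\|_{X^j}\le r,\ \prod_ja_j^{\alpha_j}\ge\inf_{l\ge m}|x_l|\Big\}
$$
are nonempty, closed, convex and decreasing. By Lemma \ref{compact} they have a common point, so $\|x\|_z\le r$. Thus $B_{X_z}$ is closed.
\end{proof}

If the norms $\|xe^{t_j}\|_{X^j}$ are finite and nonzero, we can make them equal by adding to $t$ a constant vector of $H_z$. This does not change their weighted geometric mean, so (\ref{norm}) yields the interpolation inequality
\begin{equation}\label{holder}
\|x\|_z\le\prod_j\|xe^{t_j}\|_{X^j}^{\alpha_j}\qquad(t:S\to H_z).
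\end{equation}
Also by (\ref{norm}), we can choose for each $x\in X_z$ a function $t(x):S\to H_z$, depending only on $|x|/\|x\|_z$ and with $t(0)=0$, such that $\|F_{x,t(x)}\|\le2\|x\|_z$. With this selection (compare \cite[Section 2]{butterfly})
\begin{equation}\label{omega}
\Omega_zx=x\,T_zt(x),\qquad\|xe^{t_j(x)}\|_{X^j}\le2\|x\|_z .
\end{equation}
In particular $\Omega_z(ux)=u\,\Omega_zx$ for every function $u$ with $|u|=1$.

\subsection{The role of the number of arcs}
The next lemma tells us when the factorization $t(x)$ can be read off from $\Omega_zx$.

\begin{lemma}\label{arcs}
$T_z$ is injective if and only if $n\le3$.
\end{lemma}
\begin{proof}
If $n\ge4$ then $\dim H_z>2$. Suppose that $n\le3$, $t\in H_z$ and $T_zt=0$. This says that $\operatorname{Re}\sum t_j\psi_j$, the Poisson integral of $\sum t_j1_{A_j}$, vanishes at $z$ together with its gradient. After subdividing the arcs and applying an automorphism of $\D$, we may assume that $n=3$ and $z=0$. The conditions become
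$$
\sum_jt_j\,\sigma(A_j)=0,\qquad\sum_jt_j\int_{A_j}\omega\,d\sigma(\omega)=0 .
$$
If $t\ne0$, the barycentres of the three arcs are therefore collinear. But a line through the barycentre of an arc meets the interior of that arc, and no line meets $\T$ in three points.
\end{proof}

For $n\le3$ we fix a real-linear $V_z:\C\to H_z$ with $V_zT_zt=t$ for all $t\in H_z$. Its norm $\|V_z\|$ refers to the maximum norm on $H_z$.

\section{Stability for K\"othe spaces on arcs}

\subsection{Stability for at most three spaces}
We need two lemmas. The first converts a norm estimate into a pointwise one, by an iteration like that in the proof of the open mapping theorem.

\begin{lemma}\label{cut}
Let $X$ be a K\"othe space, and let $\mathcal D\subset X$ be stable under multiplication by characteristic functions. Let $C>0$, and let $R:\mathcal D\to X$ be any map with $\|Rx\|\le C\|x\|$ on $\mathcal D$. Then for each $x\in\mathcal D$ there are $x_m\in\mathcal D$ and a partition $(S_m)_{m\ge0}$ of the support of $x$ such that
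$$
\|x_m\|\le2^{-m}\|x\|,\qquad\text{and}\qquad x_m=x,\quad|Rx_m|\le2C|x|\quad\text{on }S_m .
$$
\end{lemma}
\begin{proof}
Put $x_0=x$ and $x_{m+1}=x_m1_{\{|Rx_m|>2C|x_m|\}}$. Then $2C|x_{m+1}|\le|Rx_m|$, so $\|x_{m+1}\|\le\|x_m\|/2$. The supports $E_m$ of the $x_m$ decrease, and $x_m=x1_{E_m}$. Since $\|x_m\|\to0$, the set $\bigcap E_m$ is null. Take $S_m=E_m\setminus E_{m+1}$.
\end{proof}

The second lemma holds for every $n$. Let $\mathcal S=\{f\rho:f\text{ is a finite-valued measurable function}\}$. This space is contained in every $X^j$ and every $X_z$, and each nonnegative element of $L_0$ is an increasing limit of nonnegative elements of $\mathcal S$.

\begin{lemma}\label{mult}
If $\Omega_z$ is trivial, there are $g\in L_0$ and $C>0$ such that
\begin{equation}\label{g}
\|\Omega_zx-gx\|_z\le C\|x\|_z\qquad(x\in\mathcal S).
\end{equation}
\end{lemma}
\begin{proof}
Let $L$ be linear with $\|\Omega_zx-Lx\|_z\le C\|x\|_z$. For a finite measurable partition $\pi$ of $S$, let $\mathcal S_\pi$ be the span of $\{\rho1_E:E\in\pi\}$. Let $K_\pi$ be the set of those $g\in L_0$ for which the inequality in (\ref{g}) holds on $\mathcal S_\pi$. These sets are convex and closed, and they decrease when $\pi$ is refined.

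They are also nonempty. Indeed, for each choice of signs $u=\sum_{E\in\pi}\pm1_E$,
$$
\|\Omega_zx-uL(ux)\|_z=\|\Omega_z(ux)-L(ux)\|_z\le C\|x\|_z .
$$
The average of $uL(ux)$ over all signs is $\sum_E1_EL(1_Ex)$. For $x\in\mathcal S_\pi$ this equals $g_\pi x$, where $g_\pi=\rho^{-1}\sum_E1_EL(\rho1_E)$. So $g_\pi\in K_\pi$.

The affine homeomorphism $g\mapsto\Omega_z\rho-g\rho$ of $L_0$ takes every $K_\pi$ into $CB_{X_z}$, which is bounded in $L_1(h\,d\mu)$. By Lemma \ref{compact}, some $g$ belongs to all the $K_\pi$.
\end{proof}

\begin{theorem}\label{main}
Let $n\le3$ and $z_0\in\D$.
\begin{enumerate}
\item If $\Omega_{z_0}$ is trivial, there are weights $w_j$ with $X^j\approx X_{z_0}(w_j)$ for all $j$. If $\Omega_{z_0}$ is bounded, one can take $w_j=1$.
\item If $X^j\approx X(w_j)$ for some K\"othe space $X$ and weights $w_j$, then for every $z\in\D$ the derivation $\Omega_z$ is a bounded perturbation of multiplication by $-\sum_j\psi_j'(z)\log w_j$.
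\end{enumerate}
Consequently, the differential process has global stability and global bounded stability.
\end{theorem}
\begin{proof}
(1) We omit the subscript $z_0$. Take $g$ and $C$ as in (\ref{g}), with $g=0$ if $\Omega$ is bounded. Put $\gamma=Vg:S\to H$ and $M=2C\|V\|$.

Fix $0\ne x\in\mathcal S$ and apply Lemma \ref{cut} with $\mathcal D=\mathcal S$ and $Ry=\Omega y-gy=y\,(Tt(y)-g)$. On $S_m$ we get $|Tt(x_m)-g|\le2C$. Applying $V$ gives $|t_j(x_m)-\gamma_j|\le M$ on $S_m$ for all $j$. Hence
$$
|x|e^{\gamma_j}\le e^M\sum_{m\ge0}|x_m|e^{t_j(x_m)},
$$
and (\ref{omega}) yields, with $K=4e^M$,
$$
\|xe^{\gamma_j}\|_{X^j}\le2e^M\sum_{m\ge0}\|x_m\|\le K\|x\| .
$$
Now use this bound for all but one of the factors in (\ref{holder}):
$$
\|x\|\le\prod_i\|xe^{\gamma_i}\|_{X^i}^{\alpha_i}\le\|xe^{\gamma_j}\|_{X^j}^{\alpha_j}\,(K\|x\|)^{1-\alpha_j}.
$$
Altogether,
$$
K^{1-1/\alpha_j}\|x\|\le\|xe^{\gamma_j}\|_{X^j}\le K\|x\| .
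$$
By the Fatou property these inequalities pass from $\mathcal S$ to all of $L_0$. Thus $X^j\approx X_{z_0}(e^{-\gamma_j})$, and $\gamma=0$ in the bounded case.\smallskip

(2) Put $\gamma_j=-\log w_j$, and choose $K$ so that $\|ye^{\gamma_j}\|_{X^j}$ and $\|y\|_X$ are always within a factor $K$ of each other. Given $z$, let $\lambda=\sum\alpha_j(z)\gamma_j$ and $\tau_j=\gamma_j-\lambda$, so that $\tau:S\to H_z$. For $x\in X_z$, convexity of the exponential gives $e^{-\lambda}\le\sum_i\alpha_i(z)e^{t_i(x)-\gamma_i}$. Therefore
$$
\|xe^{\tau_j}\|_{X^j}\le K\|xe^{-\lambda}\|_X\le K^2\max_i\|xe^{t_i(x)}\|_{X^i}\le2K^2\|x\|_z .
$$
So $x\mapsto F_{x,\tau}$ is a bounded selection. Its derivation is multiplication by $T_z\tau=\sum\psi_j'(z)\gamma_j$.
\end{proof}

To a pair $(X^1,X^2)$ and $0<\theta<1$ one associates the Calder\'on product $(X^1)^{1-\theta}(X^2)^\theta$ and the derivation $\Omega^\theta x=x\log(a_2/a_1)$, where $|x|=a_1^{1-\theta}a_2^\theta$ is a homogeneously chosen factorization with $\|a_j\|_{X^j}\le2\|x\|$. For superreflexive spaces, among others, these are the space and the derivation of the classical complex method on the strip; see \cite{calderon} and \cite[(3.2)]{kaltdiff}.

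\begin{corollary}
For any pair of K\"othe spaces, $\Omega^\theta$ is trivial if and only if $X^2\approx X^1(w)$ for some weight $w$. It is bounded if and only if $X^2\approx X^1$.
\end{corollary}
\begin{proof}
Take two arcs with $\sigma(A_2)=\theta$. By (\ref{norm}), $X_0$ is the Calder\'on product. Moreover $T_0t=\psi_2'(0)(t_2-t_1)$, and $\psi_2'(0)\neq0$ by Lemma \ref{arcs}. So $\Omega_0$ is a nonzero multiple of $\Omega^\theta$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Uniqueness for at most three spaces}
Although we did not need the uniqueness theorem to prove stability, it too follows from Lemma \ref{cut}. Step 2 below is an instance of the cancellation law for products of function spaces (see \cite{schep} and the references there). We prove it by writing R\aa dstr\"om's argument \cite{radstrom} multiplicatively.

\begin{theorem}\label{unique}
Let $n\le3$, and let $Y^1,\dots,Y^n$ be a second family of K\"othe spaces on the same arcs, with derivations $\Psi_z$. Suppose that $X_{z_0}\approx Y_{z_0}$ and that $\Omega_{z_0}-\Psi_{z_0}$ is bounded. Then $X^j\approx Y^j$ for all $j$, and $\Omega_z-\Psi_z$ is bounded for all $z\in\D$.
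\end{theorem}
\begin{proof}
We again omit the subscript $z_0$, and write $\Psi x=x\,T\tilde t(x)$ as in (\ref{omega}).\smallskip

\noindent\textsc{Step 1.} \emph{There is $K$ such that every $0\le x\in B_X$ can be written as $x=K\prod b_j^{\alpha_j}$ with $0\le b_j\in B_{X^j}\cap B_{Y^j}$.}\smallskip

Apply Lemma \ref{cut} with $\mathcal D=X$ and $R=\Omega-\Psi$. As before, $|t_j(x_m)-\tilde t_j(x_m)|\le M$ on $S_m$, with $M$ independent of $x$. Let $\tau=t(x_m)$ on $S_m$, and $\tau=0$ off the support of $x$. Then
$$
xe^{\tau_j}\le\sum_m|x_m|e^{t_j(x_m)}\qquad\text{and}\qquad xe^{\tau_j}\le e^M\sum_m|x_m|e^{\tilde t_j(x_m)} .
$$
By (\ref{omega}) for both families, $xe^{\tau_j}$ has norm at most a fixed $K$ in both $X^j$ and $Y^j$. Take $b_j=xe^{\tau_j}/K$.\smallskip

\noindent\textsc{Step 2.} \emph{$B_{X^j}\subset K^{1/\alpha_j}B_{Y^j}$ for every $j$.}\smallskip

We treat $j=1$ and write $\alpha=\alpha_1$. Let $P$ be the set of products $\prod_{i\ge2}b_i^{\alpha_i}$ with $0\le b_i\in B_{X^i}$. Fix $0\le a\in B_{X^1}$; by (\ref{norm}), $a^\alpha P\subset B_X$. Starting from $u_0=\rho^{1-\alpha}\in P$, Step 1 gives inductively $u_m\in P$ and $0\le y_m\in B_{Y^1}$ with
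$$
a^\alpha u_{m-1}=Ky_m^\alpha u_m\qquad(m\ge1).
$$
On $\{a>0\}$ all the $u_m$ are positive. Multiplying the first $N$ identities, we obtain there
$$
a\Big(\frac{u_0}{u_N}\Big)^{1/(\alpha N)}=K^{1/\alpha}(y_1\cdots y_N)^{1/N}\le K^{1/\alpha}\,\frac{y_1+\dots+y_N}N .
$$
Since $\rho^\alpha u_N\in B_X$, the sum $U=\sum_{N\ge1}N^{-2}u_N$ is finite a.e., and $u_N\le N^2U$. So the functions $a\,(u_0/(N^2U))^{1/(\alpha N)}$, taken to be $0$ where $a=0$, have norm at most $K^{1/\alpha}$ in $Y^1$. They converge a.e.\ to $a$, and the Fatou property gives $\|a\|_{Y^1}\le K^{1/\alpha}$.\smallskip

By symmetry $X^j\approx Y^j$ for all $j$. The two families then have the same space $\mathscr F$, with equivalent norms, so at each $z$ one selection serves for both. Hence $\Omega_z-\Psi_z$ is bounded.
\end{proof}

\subsection{Failure of stability for four or more spaces}
As in \cite{ccfg}, the counterexamples consist of $\ell_p$ spaces, and their derivations are multiples of the Kalton--Peck map \cite{KP}. Every nonzero vector in the kernel of $T_{z_0}$ provides one.

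\begin{theorem}\label{four}
For every partition of $\T$ into $n\ge4$ arcs and every $z_0\in\D$ there are $p_1,\dots,p_n\in(1,\infty)$ such that, for $X^j=\ell_{p_j}$, the derivation $\Omega_{z_0}$ is bounded, while $\Omega_z$ is nontrivial for all $z\ne z_0$ close to $z_0$. If $z_0$ may be moved by an arbitrarily small amount, the $p_j$ can be taken pairwise distinct.
\end{theorem}
\begin{proof}
For arbitrary $p_j\in(1,\infty)$ and $z\in\D$, put $q=\sum\psi_j/p_j$ and $1/p=\operatorname{Re}q(z)=\sum\alpha_j/p_j$. H\"older's inequality and (\ref{norm}) give $\|x\|_{\ell_p}\le\|x\|_z$. For $0\ne x\in\ell_p$, let $t_j=(p/p_j-1)\log(|x|/\|x\|_{\ell_p})$ on the support of $x$, and $t_j=0$ elsewhere. Then $t$ takes values in $H_z$, and $\|xe^{t_j}\|_{\ell_{p_j}}=\|x\|_{\ell_p}$. Hence $X_z=\ell_p$ and
$$
\Omega_zx=p\,q'(z)\,x\log\frac{|x|}{\|x\|_{\ell_p}} .
$$
Suppose this map is trivial. Then (\ref{g}) holds for all finitely supported $x$. Testing it on the unit vectors gives $|g|\le C$. Testing it on the sum of $N$ unit vectors then gives $|q'(z)|\log N\le2C$ for all $N$. Thus $\Omega_z$ is zero if $q'(z)=0$, and nontrivial otherwise.

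By Lemma \ref{arcs} there is $0\ne c\in H_{z_0}$ with $T_{z_0}c=0$, and we may assume that all $|c_j|<1/2$. Let $1/p_j=1/2+c_j$. Then $q'(z_0)=T_{z_0}c=0$. The $c_j$ are not all equal, so $q$ is not constant, and $z_0$ is an isolated zero of $q'$. This proves the first assertion. For the second, perturb the $p_j$ slightly to make them distinct. By Rouch\'e's theorem $q'$ still has an isolated zero close to $z_0$.
\end{proof}

\noindent\textbf{Other configurations.}
That the $A_j$ are arcs was used only in Lemma \ref{arcs}. For any finite partition of $\T$ into measurable sets of positive measure, the proofs therefore give a dichotomy at each point $z_0$. If $T_{z_0}$ is injective, Theorems \ref{main} and \ref{unique} hold. If it is not, some family of $\ell_p$ spaces fails both kinds of local stability at $z_0$.

\end{document}
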